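\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[$p$-groups isomorphic to their automorphism groups]{Cocycles, extensions and $p$-groups isomorphic to their automorphism groups}
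\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dihedral group of order 8 is isomorphic to its own automorphism group, and an old question asks whether any other non-trivial finite $p$-group has this property. We prove that there is no other such group. More generally, we show that a non-trivial finite $p$-group is isomorphic to a Sylow $p$-subgroup of its automorphism group if and only if it is the group of unitriangular $3\times 3$ matrices over the field with $p$ elements. The proof uses the exact sequence relating 1-cocycles, automorphisms and second cohomology of an abelian extension to carry elementary abelian subgroups of maximal rank from a group to its automorphism group. Finally, we deduce that the dihedral group of order 8 is the only non-trivial finite nilpotent group isomorphic to its automorphism group.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

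A group with trivial centre and no outer automorphisms is isomorphic to its automorphism group by means of conjugation. Such groups are plentiful, since by a theorem of Wielandt \cite{Wielandt} the automorphism tower of every finite centreless group ends in one. A non-trivial finite $p$-group has non-trivial centre, so conjugation never identifies it with its automorphism group. Even so, the dihedral group $D_8$ of order 8 satisfies $\Aut(D_8)\cong D_8$. Whether any other non-trivial finite $p$-group $G$ satisfies $\Aut(G)\cong G$ is an old question, recorded as Problem 15.29 of the Kourovka Notebook \cite{Kourovka}.
\par

The closest earlier work known to us is that of Cutolo \cite{Cutolo}, who showed that there is no further example in a number of classes. These include groups of class 2, powerful groups, groups with centre of prime order, groups with an abelian subgroup of prime index, groups of class 3 with cyclic centre and groups of coclass at most 3. A comparison of orders cannot decide the general case. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} found non-abelian $p$-groups with $|\Aut(G)|<|G|$ for every prime $p$, and Gan, Omirov and Ruan \cite{GOR} recently constructed $p$-groups with $|\Aut(G)|=|G|$ for every $p\ge 7$.
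\par

A general way of producing automorphisms is to view an object as an extension. Bardakov and Singh \cite[Section 6]{BS} describe a group of automorphisms of an abelian extension of quandles by a four term exact sequence. In it, the automorphisms inducing the identity on the base and the fibre are the 1-cocycles, and the obstruction to lifting the others lies in the second cohomology. The version for groups is due to Wells \cite{Wells}. Cohomology has been applied to automorphisms of $p$-groups since the work of Gasch\"utz \cite{Gaschutz}, most recently in K{\i}zmaz's proof \cite{Kizmaz} of Berkovich's conjecture on non-inner automorphisms of order $p$. An independent proof of that conjecture is recorded in \cite[Problem 4.13]{Kourovka}.
\par

Our aim is to answer Problem 15.29 with this exact sequence. We compare $G$ with $\Aut(G)$ through their elementary abelian subgroups of maximal rank. Passing to inner automorphisms loses the central part of such a subgroup, which is a zeroth cohomology group. The 1-cocycles give back a first cohomology group, and in most cases the gain exceeds the loss. The cases in which it does not are rigid enough to be determined.
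\par

We now describe the contents. Section \ref{sec-prelim} fixes notation and disposes of abelian groups. Section \ref{sec-sequence} recalls the exact sequence in the form that we need, and Section \ref{sec-dimension} estimates the dimensions of its terms. The basic estimate is the usual inequality for partial Euler characteristics (compare \cite[Chapter 5]{Koch}), and we claim no novelty for it. The first cohomology has also been compared with the rank of the centre in work on Berkovich's conjecture, for instance by Xu \cite{Xu}. In Section \ref{sec-rank}, we construct large elementary abelian subgroups of $\Aut(G)$ (Proposition \ref{rank-formula}). Sections \ref{sec-self} and \ref{sec-rest} treat the two cases into which the problem then divides (Propositions \ref{self-case} and \ref{other-case}). The second case uses Thompson's device \cite{Thompson} of comparing an abelian subgroup of maximal rank with a normal subgroup on which it acts. In Section \ref{sec-main}, we obtain Theorem \ref{main-theorem}, which says that for a non-trivial finite $p$-group $G$ and a Sylow $p$-subgroup $S$ of $\Aut(G)$,
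$$S\cong G \quad\Longleftrightarrow\quad G\cong \UT_3(\F_p).$$
It follows that $\Aut(G)\cong G$ only for $G\cong D_8$ (Corollary \ref{kourovka}), and that the same holds for non-trivial finite nilpotent groups (Corollary \ref{nilpotent}).
\par

All groups in the paper are finite, and all modules are finite dimensional left modules over $\F_p$. The proofs use only textbook results.
\medskip

\section{Preliminaries on $p$-groups}\label{sec-prelim}

Throughout, $G$ is a non-trivial $p$-group unless stated otherwise. We write $Z$ for its centre, $Z_1=\{z\in Z\mid z^p=1\}$ and $|Z_1|=p^n$. For $x,y\in G$, we set $[y,x]=yxy^{-1}x^{-1}$ and $\iota_y(x)=yxy^{-1}$, so that $\iota:G\to\Aut(G)$ has kernel $Z$ and image $\Inn(G)$. The {\it core} of a subgroup of $G$ is the largest normal subgroup of $G$ contained in it.
\par

For a group $X$, let $d(X)$ be its minimal number of generators. Let $\rk(X)$ be the largest rank of an elementary abelian $p$-subgroup of $X$, and $\E(X)$ the set of elementary abelian $p$-subgroups of that rank. A member of $\E(X)$ contains every element of order $p$ that centralises it. In particular, every member of $\E(G)$ contains $Z_1$.
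\par

We use the following standard facts.
\begin{itemize}
\item If $N\ne 1$ is normal in a $p$-group $X$, then $[N,X]<N$. If $X/[X,X]$ is cyclic, then so is $X$.
\item If $X$ is a $p$-group, then the only simple $\F_pX$-module is the trivial one, so the socle of a module $V$ is the space $V^X$ of fixed points. The injective $\F_pX$-modules are the free ones \cite{Benson}.
\item A 2-group without a normal four-subgroup is cyclic, or is a non-abelian dihedral, semidihedral or generalised quaternion group \cite[Theorem 5.4.10]{Gorenstein}. Hence a non-cyclic 2-group whose centre has order at least 4 has a normal four-subgroup.
\end{itemize}

We call $G$ {\it Sylow-stable} if it is isomorphic to a Sylow $p$-subgroup of $\Aut(G)$. In this case $\rk(\Aut(G))=\rk(G)$, and every $p$-subgroup of $\Aut(G)$ has order at most $|G|$.

\begin{example}\label{unitriangular}
The group $\UT_3(\F_p)$ of upper unitriangular $3\times3$ matrices is Sylow-stable. For $p=2$, it is $D_8\cong\Aut(D_8)$. For odd $p$, it is the only non-abelian group of order $p^3$ generated by elements of order $p$. Its automorphism group is the affine group $\F_p^2\rtimes\GL_2(\F_p)$, whose Sylow $p$-subgroups are isomorphic to $\UT_3(\F_p)$.
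\end{example}

\begin{lemma}\label{non-abelian}
A Sylow-stable group is non-abelian.
\end{lemma}

\begin{proof}
Let $G$ be abelian and $S$ a Sylow $p$-subgroup of $\Aut(G)$. If $G$ is cyclic or of order $p^2$, then $|S|<|G|$. If $G$ is elementary abelian of rank $k\ge3$, then $S\cong\UT_k(\F_p)$ is non-abelian. Otherwise $G=\langle a\rangle\times\langle b\rangle\times H$, where $b\neq1$, $|a|\ge |b|$ and $|a|\ge p^2$. Let $a_0\in\langle a\rangle$ have order $p$, and consider the automorphisms
$$\psi_1:(a,b)\mapsto(ab,b)\quad\textrm{and}\quad\psi_2:(a,b)\mapsto(a,ba_0)$$
fixing $H$ elementwise. The first has $p$-power order. The second lies in the normal $p$-subgroup of automorphisms that are trivial on the Frattini quotient. Thus they generate a $p$-group. Since $\psi_1\psi_2(a)=ab$ and $\psi_2\psi_1(a)=aba_0$, the group $S$ is non-abelian.
\end{proof}
\medskip

\section{Exact sequence relating derivations and automorphisms}\label{sec-sequence}

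Let $W$ be a normal elementary abelian subgroup of $G$ and $Q=G/W$. We regard $W$ as a module under conjugation and then write it additively. A {\it derivation}, or 1-cocycle, is a map $D:G\to W$ with $D(xy)=D(x)+xD(y)$, and the derivations form a vector space $\Z^1(G;W)$. The restriction of $D$ to $C_G(W)$ is a homomorphism, and
\begin{equation}\label{equivariant}
D(xcx^{-1})=xD(c)\quad\textrm{for all}~x\in G,~c\in C_G(W).
\end{equation}
If $L\le C_G(W)$ is normal in $G$, we identify $\Z^1(G/L;W)$ with the space of derivations that vanish on $L$.
\par

The endomorphisms of $G$ that preserve $W$ and induce the identity on $Q$ are precisely the maps
$$\psi_D(x)=D(x)x,\qquad D\in\Z^1(G;W).$$
Writing $DD'$ for the composite $D\circ D'$, which is a derivation by \eqref{equivariant}, we have
\begin{equation}\label{composition}
\psi_D\psi_{D'}=\psi_{D+D'+DD'}.
\end{equation}
If $[\alpha]\in\Ho^2(Q;W)$ is the class of the extension, then restriction to $W$ gives the exact sequence
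\begin{equation}\label{wells}
0\longrightarrow\Z^1(Q;W)\longrightarrow\Z^1(G;W)\longrightarrow\End_Q(W)\stackrel{\Theta}{\longrightarrow}\Ho^2(Q;W),
\end{equation}
where $\Theta(\varphi)=\varphi_*[\alpha]$. This is the linear form of the part of the sequence of Wells \cite{Wells} that lies over the identity of $Q$: a module automorphism $1+\varphi$ of $W$ lifts exactly when it fixes $[\alpha]$.
\par

For a normal subgroup $L$ of $G$ with $W\le L\le C_G(W)$, we set
$$A_W(L)=\big\{\psi_D~|~D\in\Z^1(G/L;W)\big\}.$$
We also set
$$T_W=\big\{\psi_D~|~D\in\Z^1(G/W^G;W)\big\}.$$

\begin{lemma}\label{subgroups}
With this notation, we have the following.
\begin{enumerate}
\item $A_W(L)$ is an elementary abelian subgroup of $\Aut(G)$ isomorphic to $\Z^1(G/L;W)$.
\item $T_W$ is a $p$-subgroup of $\Aut(G)$.
\item An automorphism of $G$ that preserves $W$ normalises $T_W$. If it also preserves $L$, then it normalises $A_W(L)$.
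\item An automorphism $\psi_D$ commutes with $\iota_y$ if and only if $D(y)\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ vanishes on $W$, then $DD'=0$, so \eqref{composition} gives (1). A module endomorphism of $W$ that vanishes on the socle $W^G$ maps each term of the socle series into the preceding one. These endomorphisms therefore form a nilpotent ideal $\mathfrak n$ of $\End_Q(W)$. An element of $T_W$ acts on $W$ by an element of the $p$-group $1+\mathfrak n$, and hence is bijective. By \eqref{composition}, $T_W$ is a group, and by \eqref{wells} the kernel of its action on $W$ is $A_W(W)$. This proves (2). If $\gamma\in\Aut(G)$ preserves $W$, then $\gamma\psi_D\gamma^{-1}=\psi_{\gamma D\gamma^{-1}}$, which gives (3). Finally, (4) follows from $\psi_D\iota_y\psi_D^{-1}=\iota_{D(y)y}$.
\end{proof}
\medskip

\section{Dimension of the space of derivations}\label{sec-dimension}

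For a $p$-group $X$ and an $\F_pX$-module $V$, define
$$\delta(X,V)=\dim\Ho^1(X;V)-\dim V^X.$$
The coboundaries form a space isomorphic to $V/V^X$, and hence
\begin{equation}\label{dimension}
\dim\Z^1(X;V)=\dim V+\delta(X,V).
\end{equation}

\begin{lemma}\label{euler}
Let $X$ be a $p$-group and $V$ an $\F_pX$-module.
\begin{enumerate}
\item If $Y\le X$, then $\delta(Y,V)\le|X:Y|\,\delta(X,V)$.
\item If $\delta(X,V)<0$, then $\dim V\ge \dim V^X+|X|-1$.
\item If $\Ho^1(X;V)=0$, then $V$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\to V\to I^0\to I^1\to\cdots$ be a minimal injective resolution. Its differentials vanish on fixed points, so $I^j$ is free of rank $h^j=\dim\Ho^j(X;V)$. This gives (3).
\par
The resolution remains injective over $Y$, and $\dim (I^j)^Y=|X:Y|\,h^j$. The kernel of $(I^0)^Y\to(I^1)^Y$ is $V^Y$, and $\Ho^1(Y;V)$ embeds in its cokernel. This gives (1).
\par
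The element $\sum_{x\in X}x$ maps $I^0$ into $(I^0)^X$, and so annihilates the image of $I^0$ in $I^1$. Its kernel on $I^1$ has dimension $h^1(|X|-1)$. Thus
$$\dim V\ge h^0|X|-h^1(|X|-1)=h^0+(h^0-h^1)(|X|-1),$$
which gives (2).
\end{proof}

\begin{corollary}\label{kernel}
Let $V\neq0$ be an $\F_pX$-module.
\begin{enumerate}
\item If $Y\le X$ acts trivially on $V$, then
$$\delta(X,V)\ge\frac{(d(Y)-1)\dim V}{|X:Y|}.$$
In particular, $\delta(X,V)\ge0$ if $Y\ne1$, and $\delta(X,V)\ge1$ if $Y$ is non-cyclic.
\item Suppose that $\delta(X,V)=0$ and that a central element $g\in X$ of order $p$ acts trivially on $V$. Then $V$ is free over every subgroup $R\le X$ with $g\notin R$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), we have $\Ho^1(Y;V)=\Hom(Y,V)$, so $\delta(Y,V)=(d(Y)-1)\dim V$ and Lemma \ref{euler}(1) applies. In (2), the K\"unneth formula gives
$$\Ho^1\big(R\times\langle g\rangle;V\big)\cong\Ho^1(R;V)\oplus V^R.$$
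Hence $\dim\Ho^1(R;V)=\delta(R\times\langle g\rangle,V)\le0$ by Lemma \ref{euler}(1), and $V$ is free over $R$ by Lemma \ref{euler}(3).
\end{proof}

These estimates can force the obstruction $\Theta$ in \eqref{wells} to vanish on an endomorphism of rank one, without any calculation with the class $[\alpha]$.

\begin{proposition}\label{transvection}
Let $W$ be a normal elementary abelian subgroup of $G$ with $\delta(G/W,W)=0$. Let $U$ be a maximal submodule of $W$ such that $W^G\le U$ and $C_G(W)/U$ is non-cyclic. Then there exists $D\in\Z^1(G/U;W)$ with $D(W)\ne0$. For every such $D$, the subgroup $D(W)$ has order $p$ and lies in $W^G$, and $\psi_D\in T_W$. Further, $\psi_D^p=1$ if $p$ is odd, and $\psi_D^2=\psi_{D^2}$ if $p=2$.
\end{proposition}

\begin{proof}
By Corollary \ref{kernel}(1) and \eqref{dimension},
$$\dim\Z^1(G/U;W)>\dim W=\dim\Z^1(G/W;W),$$
so $D$ exists. By \eqref{equivariant}, $D(W)$ is a submodule isomorphic to the trivial module $W/U$. Thus $D(W)\le W^G\le U$ and $D^3=0$. Since $D$ vanishes on $W^G$, we have $\psi_D\in T_W$. By \eqref{composition}, $\psi_D^p$ corresponds to the derivation $\binom p2D^2$.
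\end{proof}
\medskip

\section{Elementary abelian subgroups of the automorphism group}\label{sec-rank}

We now attach subgroups of $\Aut(G)$ to a member of $\E(G)$, which need not be normal.

\begin{proposition}\label{rank-formula}
Let $E\in\E(G)$ have core $W$. Let $L$ be a normal subgroup of $G$ with $W\le L\le C_G(W)$, and let $W\le F\le E$ with $[F,G]\le L$. Then $\iota(F)A_W(L)$ is an elementary abelian subgroup of $\Aut(G)$ of rank
$$\dim F+\delta(G/L,W).$$
\end{proposition}

\begin{proof}
Let $D\in\Z^1(G/L;W)$, $e\in F$ and $x\in G$. Since $e$ centralises $W$ and is central modulo $L$, \eqref{equivariant} gives $xD(e)=D(xex^{-1})=D(e)$. Hence $D(e)\in Z$. By Lemma \ref{subgroups}, $\iota(F)$ and $A_W(L)$ are commuting elementary abelian groups.
\par
If $e\in F$ and $\iota_e\in A_W(L)$, then $[e,G]\le W$. So $\langle e\rangle W$ is a normal subgroup of $G$ contained in $E$, and $e\in W$. Conversely, $\iota(W)\le A_W(L)$ because $W$ centralises $L$. Thus $\iota(F)\cap A_W(L)=\iota(W)$. As $F\cap Z=W\cap Z=Z_1$, the rank of the product is
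$$(\dim F-n)+\big(\dim W+\delta(G/L,W)\big)-(\dim W-n),$$
as required.
\end{proof}

For $E\in\E(G)$ with core $W$ and normal closure $N$, set
$$M_E=[N,G]W\quad\textrm{and}\quad\delta(E)=\delta(G/M_E,W).$$
This makes sense because $M_E\le N\le C_G(W)$. We call $E$ {\it self-centralising} if $C_G(E)=E$.

\begin{corollary}\label{rank-inequality}
Let $E\in\E(G)$ have core $W$. Then
$$\rk\big(\Aut(G)\big)\ge\rk(G)+\delta(E).$$
Unless $E$ is both normal and self-centralising, we have $C_G(W)\ne M_E$ and $\delta(E)\ge0$. If $C_G(W)/M_E$ is non-cyclic, then $\delta(E)\ge1$.
\end{corollary}

\begin{proof}
For the inequality, take $F=E$ and $L=M_E$ in Proposition \ref{rank-formula}. If $E$ is not normal, then $N/W\ne1$ and hence $M_E<N\le C_G(W)$. If $E$ is normal, then $M_E=W=E$, which equals $C_G(W)$ only when $E$ is self-centralising. The rest follows from Corollary \ref{kernel}(1).
\end{proof}

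In particular, if $G$ is Sylow-stable, then $\delta(E)\le0$ for all $E\in\E(G)$.
\medskip

\section{Self-centralising normal subgroups of maximal rank}\label{sec-self}

This section treats the case that produces the groups of Example \ref{unitriangular}.

\begin{proposition}\label{self-case}
Let $G$ be Sylow-stable. If some $W\in\E(G)$ is normal and self-centralising, then $G\cong\UT_3(\F_p)$.
\end{proposition}

\begin{proof}
Set $Q=G/W$, $q=|Q|$ and $w=\dim W$. Then $Q$ acts faithfully on $W$, $Z=Z_1=W^G$ and $\delta(Q,W)\le0$. Also $q>1$ by Lemma \ref{non-abelian}. We first show that
\begin{equation}\label{reduction}
q=p\quad\textrm{and}\quad (x-1)^2W=0,~\textrm{where}~G=\langle x\rangle W.
\end{equation}
\par

Case 1. Suppose that $\delta(Q,W)<0$. By Lemma \ref{euler}(2), $w\ge q+n-1$. The $p$-group $T_W$ has order $p^{w+\delta(G/Z,W)}$, and this is at most $|G|=p^wq$. Applying Corollary \ref{kernel}(1) to the subgroup $W/Z$ of $G/Z$, we get
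\begin{equation}\label{chain}
q-2\le\frac{(w-n-1)w}{q}\le\delta(G/Z,W)\le\log_pq.
\end{equation}
Hence $q\in\{2,3,4\}$.
\par
Suppose that $q=3$ or $4$. Then equality holds throughout \eqref{chain}, so $w=q$, $n=1$ and $T_W$ is a Sylow $p$-subgroup of $\Aut(G)$. The module $W$ has simple socle, so it embeds in $\F_pQ$, and hence $W\cong\F_pQ$. Therefore $\Ho^2(Q;W)=0$ and $G\cong\F_pQ\rtimes Q$.
\par
If $q=4$, then an involution of $\Aut(Q)$ induces an involution of $\Aut(G)$ that preserves $W$ and is non-trivial on $Q$. It normalises the Sylow 2-subgroup $T_W$ without lying in it, which is impossible.
\par
If $q=3$, let $x$ generate a complement of $W$, and let $D\in\Z^1(G/Z;W)$. Since $(1+x+x^2)D(x)=D(x^3)=0$, we have $D(x)\in(x-1)W$. Since $D|_W$ is not injective, $D(W)$ lies in the unique maximal submodule $(x-1)W$. Thus $D$ takes values in $(x-1)W=[G,G]$. It follows that $DD'=D'D=0$ for every $D'\in\Hom(G/Z,Z)$. There are 9 such maps $D'$, so the centre of $T_W$ has order at least 9. This contradicts $T_W\cong G$, because $|Z|=3$.
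\par
So $q=p=2$. Then $(x-1)^2=x^2-1$ vanishes on $W$, and \eqref{reduction} holds.
\par

Case 2. Suppose that $\delta(Q,W)=0$. Then $A=A_W(W)$ has order $p^w$, and $A\cap\Inn(G)=\iota(W)$ because $W$ is self-centralising. Hence $S=A\Inn(G)$ has order $|G|$ and is a Sylow $p$-subgroup of $\Aut(G)$. Every automorphism that preserves $W$ normalises $S$, and therefore lies in $S$ if it has $p$-power order. By Lemma \ref{subgroups}, the subgroup of $A$ corresponding to $\Hom(Q,Z)$ is central in $S$. It has rank $n\,d(Q)$, so $Q$ is cyclic. Write $G=\langle x\rangle W$, and note that $x^q\in W^G$.
\par
Let $\ell$ be the least integer with $(x-1)^\ell W=0$. Since $(x-1)^{q/p}=x^{q/p}-1$ is non-zero on $W$, we have $\ell>q/p$. The ideal $(x-1)\F_pQ$ induces $p^{\ell-1}$ endomorphisms $\varphi$ of $W$. Each commutes with the action of $x$ and vanishes on the element $x^q\in W$. So $1+\varphi$ extends to an automorphism of $G$ fixing $x$, and this automorphism lies in $T_W\le S$. But $S$ induces only $q$ automorphisms of $W$. Thus
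$$q/p\le\ell-1\le\log_pq.$$
Either $q=p$ and $\ell=2$, which is \eqref{reduction}, or $q=4$.
\par
Suppose that $q=4$. Write $W$ as a direct sum of modules $\F_2Q/(x-1)^j\F_2Q$, and let $\theta:W\to W$ be induced on each summand by the ring automorphism $x\mapsto x^{-1}$. Then $\theta^2=1$ and $\theta(xv)=x^{-1}\theta(v)$ for $v\in W$. Each summand has a socle of order 2, so $\theta$ fixes $W^G$ elementwise. In particular, it fixes $x^4=x^{-4}$. Hence $\theta$ extends to an involution of $\Aut(G)$ with $x\mapsto x^{-1}$. This involution preserves $W$ and so lies in $S$. But $S$ acts trivially on $Q$, a contradiction.
\par

We have proved \eqref{reduction}. It gives $[G,G]=(x-1)W\le Z$ and $x^p\in Z$, so $G/Z$ is elementary abelian, of rank $k\ge2$ say. The abelian group $A_Z(Z)\cong\Hom(G/Z,Z)$ has order $p^{kn}$ and is a proper subgroup of a Sylow $p$-subgroup of $\Aut(G)$. Hence $kn<k+n$, that is, $n=1$. As $x-1$ embeds $W/Z$ in $Z$, we get $w=2$ and $|G|=p^3$. If $p=2$, then $G$ is non-abelian and contains a four-subgroup, so $G\cong D_8$. If $p$ is odd, then we are in Case 2, and $G\cong S=A\langle\iota_x\rangle$ is generated by elements of order $p$. In either case $G\cong\UT_3(\F_p)$.
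\end{proof}
\medskip

\section{Exclusion of the remaining groups}\label{sec-rest}

In the three lemmas of this section we assume the following.
\begin{enumerate}
\item[(H)] $G$ is Sylow-stable, and no member of $\E(G)$ is both normal and self-centralising.
\end{enumerate}
Set $r=\rk(G)$. If $E\in\E(G)$ has core $W$, then Corollary \ref{rank-inequality} shows that
\begin{equation}\label{cyclic}
\delta(E)=0\quad\textrm{and}\quad C_G(W)/M_E~\textrm{is a non-trivial cyclic group}.
\end{equation}
The core $W$ is not central. Otherwise $G/[G,G]W$ would be cyclic by \eqref{cyclic}, so $G/W$ would be cyclic and $G$ abelian. In particular, $W>Z_1$ and $\dim W\ge2$.
\par

We fix $E\in\E(G)$ whose core $W$ has the largest possible rank $w$, and set $C=C_G(W)$.

\begin{lemma}\label{characteristic}
The subgroup $W$ is the intersection of all members of $\E(G)$. In particular, it is characteristic in $G$.
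\end{lemma}

\begin{proof}
The intersection is a normal subgroup contained in $E$, and so lies in $W$. It remains to show that every $E'\in\E(G)$ centralises $W$, and hence contains it. Suppose that $E'$ does not, and write $E'=(E'\cap C)\times R$ with $|R|=p^k>1$.
\par
The subgroup of order $p$ of $C/M_E$ is central in $G/M_E$. The group $R$ embeds in $G/M_E$, and its image meets $C/M_E$ trivially. By Corollary \ref{kernel}(2), $W$ is free over $R$. Hence $w\ge p^k$ and $\dim(W\cap E')\le\dim W^R=w/p^k$. The elementary abelian group $W(E'\cap C)$ thus has rank at least $r-k+w-w/p^k$, and so
$$k\ge w(1-p^{-k})\ge p^k-1.$$
This forces $p=2$, $k=1$ and $w=2$. Then $Z_1=\langle z\rangle$ has order 2, and $Z$ is cyclic. The core $W'$ of $E'$ also has rank 2, by the choice of $E$, and $W'\ne W$ because $E'$ centralises $W'$. Both $W$ and $W'$ contain $z$ and are central modulo $\langle z\rangle$.
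\par
Suppose that $[W,W']=1$. Then $W\le C_E(W')$ and $|E:C_E(W')|\le2$. Since $W'$ is normal and different from the core of $E$, it is not contained in $E$. Hence $C_E(W')W'$ is a member of $\E(G)$. Its core contains $WW'$, which has rank 3, contrary to the choice of $E$.
\par
Therefore $H=WW'\cong D_8$. Every automorphism of $H$ that is trivial on $H/\langle z\rangle$ is inner, so $G=HH_1$ with $H_1=C_G(H)$. Then $C=WH_1$, $C/W\cong H_1/\langle z\rangle$ and
$$M_E\le[C,G]W=[H_1,H_1]W.$$
By \eqref{cyclic}, $H_1/\langle z\rangle$ has cyclic abelianisation, and hence is cyclic. So $H_1$ is abelian, $H_1=Z$ and $G=HZ$. Since $|G:Z|=4$ and $Z$ is cyclic, we have $r=2$. Since $C\ne W$, we have $|Z|\ge4$, and hence $d(G/Z_1)=3$. But then $A_{Z_1}(Z_1)\cong\Hom(G/Z_1,Z_1)$ has rank $3>r$, a contradiction.
\end{proof}

\begin{lemma}\label{unique}
$\E(G)=\{W\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{characteristic}, it suffices to show that $E=W$. Suppose that $E\ne W$. Let $J$ be the subgroup generated by all members of $\E(G)$, so that $W<J\le C$. Consider the characteristic subgroups
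$$J_1=[J,G]W\quad\textrm{and}\quad J_2=[J_1,G]W.$$
The group $J/J_1$ is non-trivial and generated by elements of order $p$. It is cyclic by \eqref{cyclic}, since $M_E\le J_1$. Hence $|J:J_1|=p$. If $J_1=W$, then $E=J$ would be normal, which it is not. So $J_1>W$ and $J_2<J_1$. Now $J/J_2$ has order at least $p^2$ and is generated by elements of order $p$, so it is non-cyclic. By Corollary \ref{kernel}(1), $\delta(G/J_2,W)\ge1$.
\par
The subgroup $F=E\cap J_1$ contains $W$, has rank at least $r-1$ and satisfies $[F,G]\le J_2$. By Proposition \ref{rank-formula}, $\iota(F)A_W(J_2)$ is elementary abelian of rank at least $r$. It is therefore a member of $\E(S)$ for some Sylow $p$-subgroup $S$ of $\Aut(G)$. Its core in $S$ contains $A_W(J_2)$, which is normal in $\Aut(G)$ and has rank at least $w+1$. Since $S\cong G$, this contradicts the choice of $E$.
\end{proof}

Set $Q=G/W$. We now have $w=r$ and $M_E=W$. By \eqref{cyclic}, $\delta(Q,W)=0$ and $C/W$ is non-trivial and cyclic. In particular, $C$ is abelian. The group
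$$A=A_W(W)$$
has rank $r$ and is normal in $\Aut(G)$, so it lies in every Sylow $p$-subgroup. Applying Lemma \ref{unique} to these Sylow subgroups, which are isomorphic to $G$, we obtain
\begin{equation}\label{only-A}
\E\big(\Aut(G)\big)=\{A\}.
\end{equation}
We call $(U,D)$ an {\it admissible pair} if $U$ is a maximal submodule of $W$ containing $Z_1$, and $D\in\Z^1(G/U;W)$ satisfies $D(W)\ne0$.

\begin{lemma}\label{pairs}
Admissible pairs exist, $p=2$, and $Q$ is non-cyclic. For every admissible pair $(U,D)$, the following statements are true.
\begin{enumerate}
\item $D(W)$ is a subgroup of order $2$ of $Z_1$.
\item $\psi_D$ lies in $T_W$ and centralises $A$, with $\psi_D\notin A$ and $\psi_D^2\in A$.
\item $D(G)\not\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W>Z_1$, there is a maximal submodule containing $Z_1$. Let $U$ be any such submodule. The subgroup $C^p$ of $p$-th powers of $C$ is cyclic and normal in $G$. So $C^p\cap W$ is a normal subgroup of order at most $p$, and lies in $Z_1\le U$. If $C/U$ were cyclic, then its proper subgroup $W/U$ would lie in $C^pU/U$, giving $W=(C^p\cap W)U=U$. Hence $C/U$ is non-cyclic. Proposition \ref{transvection} now shows that an admissible pair $(U,D)$ exists. It also shows that, for every such pair, $\psi_D\in T_W$ and $D(W)$ is a subgroup of order $p$ of $Z_1$.
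\par
By Corollary \ref{kernel}(1), we also have $\delta(G/U,U)\ge1$. Thus $A_U(U)$ has rank at least $(r-1)+1$, and $A_U(U)=A$ by \eqref{only-A}. In other words, every $D'\in\Z^1(Q;W)$ takes its values in $U$. It follows that $DD'=D'D=0$, and so $\psi_D$ centralises $A$. As $\psi_D$ is non-trivial on $W$, it does not lie in $A$, and hence $\psi_D^p\ne1$ by \eqref{only-A}. By Proposition \ref{transvection}, $p=2$ and $D^2\ne0$, which gives (3). Since $D^2$ vanishes on $W$, we have $\psi_D^2\in A$.
\par
Finally, suppose that $G=\langle x\rangle W$. Then $x^{|Q|}\in Z_1\le U$, so $G/U=\langle xU\rangle\times W/U$. There is then a homomorphism $D:G/U\to Z_1$ that is non-zero on $W$, and $(U,D)$ is an admissible pair violating (3). Hence $Q$ is non-cyclic.
\end{proof}

\begin{proposition}\label{other-case}
No group satisfies {\rm (H)}.
\end{proposition}

\begin{proof}
Suppose that $G$ satisfies (H), and keep the preceding notation. By Lemma \ref{pairs}, $p=2$. Let $g$ be the involution of $C/W$, which is central in $Q$. By Corollary \ref{kernel}(2), $W$ is free over the subgroup generated by any other involution of $Q$.
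\par

Step 1. {\it If $hW\ne g$ is an involution of $Q$, then $\dim(1+h)W\ge2$.} By freeness, $(1+h)W$ is the space of fixed points of $h$ and has dimension $w/2$. The element $h^2\in W$ is fixed by $h$, so $h^2=(1+h)v$ for some $v\in W$. Then $vh$ is an involution of $G$ outside $W$. If $w=2$, then $\langle vh,Z_1\rangle$ is a member of $\E(G)$ different from $W$, contrary to Lemma \ref{unique}. Hence $w/2\ge2$.
\par

Step 2. {\it Only one maximal submodule $U$ of $W$ contains $Z_1$.} Let $S$ be a Sylow 2-subgroup of $\Aut(G)$. It contains the normal 2-subgroups $\Inn(G)$ and $T_W$. An isomorphism $G\to S$ maps $W$ onto $A$, and hence $C$ onto $C_S(A)$. Therefore
\begin{equation}\label{transport}
C_S(A)/A~\textrm{is cyclic}\quad\textrm{and}\quad|S:C_S(A)|=|G:C|.
\end{equation}
For every admissible pair $(U,D)$, Lemma \ref{pairs}(2) shows that $\psi_DA$ is the unique involution of $C_S(A)/A$. Since $A$ acts trivially on $W$, the restriction $D|_W$ and its kernel $U$ do not depend on the pair. By the proof of Lemma \ref{pairs}, every maximal submodule containing $Z_1$ occurs in some admissible pair, and the claim follows.
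\par

Step 3. {\it The centre of $Q$ has order at least $4$, and there is an admissible pair $(U,D)$ with $D(C)=D(W)$.} Fix an admissible pair $(U,D_0)$, and let
$$K=\{y\in G~|~\iota_y\in C_S(A)\}.$$
For $D'\in\Z^1(Q;W)$, the submodule $D'(C)$ has order at most 2, because $C/W$ is cyclic. So it is central, and $C\le K$ by Lemma \ref{subgroups}(4). The subgroup $\iota(C)A/A$ of $C_S(A)/A$ acts trivially on $W$, so it does not contain the unique involution $\psi_{D_0}A$. Thus $\iota(C)\le A$. Conversely, $\iota_y\in A$ implies $y\in C$. Hence $K/C$ embeds in $C_S(A)/A$.
\par
If $K=C$, then $S=\Inn(G)C_S(A)$ by \eqref{transport}. The subgroup of $A$ corresponding to $\Hom(Q,Z_1)$ is then central in $S$. Its rank is $n\,d(Q)>n$, which contradicts $S\cong G$. So there is an element $x\in K$ such that $xC$ has order 2, and then $\iota_x\in\psi_{D_0}A$. Therefore $\iota_x=\psi_D$, where
$$D(y)=[x,y]\quad\textrm{and}\quad D-D_0\in\Z^1(Q;W).$$
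In particular, $(U,D)$ is admissible.
\par
Since $\iota_x$ and $\iota(C)$ act trivially on $Q$, the group $\langle x\rangle C/W$ is central in $Q$. It has order at least 4. Its elements outside $C/W$ act on $W$ as $x$ does, and $(1+x)W=D(W)$ has dimension 1. By Step 1, none of them is an involution. So this abelian group has only one involution and is cyclic. It is generated by $xW$, which lies outside its subgroup of index 2. Hence $C=\langle x^2\rangle W$, and $D(C)=D(W)$ because $D(x^2)=0$.
\par

Step 4. {\it The contradiction.} Let $(U,D)$ be as in Step 3. The group $Q$ is non-cyclic and its centre has order at least 4, so it has a normal four-subgroup. We may assume that this subgroup contains $g$, since otherwise $g$ and one of its involutions that is central in $Q$ generate another one. Write it as $\langle g,hW\rangle$. Then $[h,G]\le C$, so the action of $h$ on $W$ commutes with that of $G$.
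\par
As in Step 1, $h^2\in(1+h)W$, and $(1+h)W\le U$ because $W/U$ is a trivial module. Hence $(1+h)D(h)=D(h^2)=0$. By freeness, $D(h)=(h-1)v$ for some $v\in W$. Subtracting the coboundary $y\mapsto(y-1)v$ does not change $D$ on $C$, so we may assume that $D(h)=0$.
\par
For $y\in G$, write $yh=hyc$ with $c\in C$. Applying $D$ and using $D(c)\in D(W)\le Z_1$, we obtain
$$D(y)=hD(y)+D(c).$$
Thus $D$ takes its values in
$$U_1=\big\{u\in W~|~(1+h)u\in D(W)\big\}.$$
This is a submodule containing $Z_1$, and it is proper by Step 1. By Step 2, $U_1\le U$. Hence $D(G)\subseteq U$, contrary to Lemma \ref{pairs}(3).
\end{proof}
\medskip

\section{Groups isomorphic to their automorphism groups}\label{sec-main}

Example \ref{unitriangular} and Propositions \ref{self-case} and \ref{other-case} together prove our main result.

\begin{theorem}\label{main-theorem}
Let $p$ be a prime and $G$ a non-trivial finite $p$-group. Then $G$ is isomorphic to a Sylow $p$-subgroup of $\Aut(G)$ if and only if $G\cong\UT_3(\F_p)$.
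\end{theorem}

For odd $p$, the automorphism group of $\UT_3(\F_p)$ has even order. This gives the answer to Problem 15.29 of \cite{Kourovka}.

\begin{corollary}\label{kourovka}
A non-trivial finite $p$-group $G$ satisfies $\Aut(G)\cong G$ if and only if $G\cong D_8$.
\end{corollary}

The conclusion extends to nilpotent groups.

\begin{corollary}\label{nilpotent}
A non-trivial finite nilpotent group $G$ satisfies $\Aut(G)\cong G$ if and only if $G\cong D_8$.
\end{corollary}

\begin{proof}
We need the fact that if $P$ is a non-cyclic $p$-group and $\Aut(P)$ is nilpotent, then $\Aut(P)$ is a $p$-group. This is known (see \cite{Ying}), and we include the argument. Suppose that $\gamma\ne1$ is an automorphism of order prime to $p$. It commutes with all automorphisms of $p$-power order, in particular with $\Inn(P)$, so $B=[P,\gamma]$ is central. Coprime action gives $P=B\times C_P(\gamma)$ and $B=[B,\gamma]\ne1$. If $C_P(\gamma)\neq1$, let $z$ be a central element of order $p$ in it and $f:B\to\langle z\rangle$ a non-trivial homomorphism. The automorphism $bc\mapsto bcf(b)$, where $b\in B$ and $c\in C_P(\gamma)$, has order $p$ and does not commute with $\gamma$. Hence $C_P(\gamma)=1$ for every such $\gamma$, and $P=B$ is abelian. For odd $p$, inverting one cyclic direct factor of $P$ gives a contradiction. For $p=2$, an abelian group with a non-trivial automorphism of odd order has two factors of equal order in its cyclic decomposition. Then $\Aut(P)$ has the non-nilpotent group $\GL_2(\F_2)$ as a section, again a contradiction.
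\par

Now let $G\cong\Aut(G)$ be nilpotent, with Sylow subgroups $G_p$. Then $\Aut(G)=\prod_p\Aut(G_p)$, and each factor is nilpotent. Suppose that some $G_p$ is non-trivial and cyclic, and take the largest such prime $p$. For a prime $s\ne p$, the group $\Aut(G_s)$ is an $s$-group or has order $(s-1)s^j$ with $s<p$. So the $p$-part of $|\Aut(G)|$ is $|G_p|/p$, which is impossible. Hence every $\Aut(G_p)$ is a $p$-group, and $\Aut(G_p)\cong G_p$ for all $p$. The result now follows from Corollary \ref{kourovka}.
\end{proof}

Let $\sigma(G)$ denote a Sylow $p$-subgroup of $\Aut(G)$, which is well defined up to isomorphism. Theorem \ref{main-theorem} determines the fixed points of $\sigma$. Our proof does not cover longer cycles, and we leave these as a question.

\begin{problem}
Let $G$ be a non-trivial finite $p$-group with $\sigma^k(G)\cong G$ for some $k\ge2$. Must $G$ be isomorphic to $\UT_3(\F_p)$?
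\end{problem}
\medskip

\end{document}
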